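\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ind}{Ind}
\renewcommand{\theenumi}{\alph{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Valuative invariants for polymatroids and Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

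\begin{abstract}
Derksen and Fink proved that the invariant $\G$ is universal among the (poly)matroid invariants that respect all polytope subdivisions. We show that the identity $f(\Pi_1)+f(\Pi_2)=f(\Pi_1\cup\Pi_2)+f(\Pi_1\cap\Pi_2)$ is already enough, and that hyperplane splits are not. For Coxeter matroids of every finite type, we prove that the Schubert polytopes form a $\Z$-basis of the module generated by indicator functions. This gives the rank of that module, and the universality of $\G$ for values in any abelian group. The two-polytope identity also suffices for all flag matroids, all symplectic flag matroids, and all minuscule Coxeter matroids.
\end{abstract}
\maketitle

\section{Introduction}

A polymatroid of rank $r$ on $\underline d=\{1,\dots,d\}$ is a weakly increasing submodular function $\rk:2^{\underline d}\to\Z$ with $\rk(\emptyset)=0$ and $\rk(\underline d)=r$. It is a matroid if singletons have rank at most $1$. We identify it with its base polytope
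\[
Q(\rk)=\{y\in\R^d\mid y(\underline d)=r,\ y(X)\le\rk(X)\text{ for all }X\},
\qquad y(X)=\textstyle\sum_{i\in X}y_i .
\]
The indicator function of a polytope $\Pi$ is written $[\Pi]$.

\begin{definition}
Let $\C$ be a family of polytopes and $A$ an abelian group. A function $f:\C\to A$ is \emph{strongly valuative} if $\sum a_kf(\Pi_k)=0$ whenever $\sum a_k[\Pi_k]=0$ with $a_k\in\Z$. It is \emph{classically valuative} if
\begin{equation}\label{eq:val}
f(\Pi_1)+f(\Pi_2)=f(\Pi_1\cup\Pi_2)+f(\Pi_1\cap\Pi_2)
\end{equation}
whenever all four sets belong to $\C$.
\end{definition}

The first property implies the second. For the family of all polytopes the converse is due to Volland and Groemer \cite{Vol,Gro}, but their methods need a family closed under intersection, which matroid polytopes are not. Derksen and Fink \cite[Theorem 3.5]{DF} showed that a function on (poly)matroids is strongly valuative if it satisfies inclusion-exclusion for every subdivision, with any number of cells. Eur, Huh and Larson \cite[Appendix A]{EHL} compare these and other notions, and ask how they are related for the deformations of a fixed fan; see also \cite[\S2]{FF}.

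Derksen's invariant \cite{Der} is the formal sum $\G(\rk)=\sum U_{(r_1,\dots,r_d)}$ over the $d!$ orderings of the ground set, where $r_k$ is the increase in rank at the $k$th step. The main theorem of \cite{DF} is that every strongly valuative (poly)matroid invariant with values in $\Q$ is a linear function of $\G$. It is derived from an integral basis of the module of indicator functions, which for matroids consists of the Schubert matroids.

These questions make sense for any finite reflection group $W$. Let $W$ act on a Euclidean space $V$, with roots $\Phi$, simple reflections $I$, simple roots $\alpha_s$ and closed fundamental chamber $C$.

\begin{definition}[see \cite{GS,BGW}]
Let $O\subset V$ be a $W$-orbit. A \emph{Coxeter matroid polytope} is a polytope with vertices in $O$ and edges parallel to roots. The set of these is $\M(W,O)$. The $\Z$-module generated by their indicator functions is $P(W,O)$, and its rank is $p(W,O)$.
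\end{definition}

Such a polytope has a vertex $v_\Pi(w)$ at which all the linear functions in $wC$ are maximal. We call $\nu_\Pi(w)=w^{-1}v_\Pi(w)$ the \emph{profile} of $\Pi$, and put
\[
\G(\Pi)=\sum_{w\in W}U_{\nu_\Pi(w)} .
\]
For the symmetric group and an orbit of $0/1$-vectors we recover matroids and Derksen's invariant. An \emph{invariant} is a function that is constant on $W$-orbits of polytopes. For $u\in O$, let $\Omega(u)$ be the convex hull of the points below $u$ in Bruhat order. The polytopes $g\Omega(u)$, $g\in W$, are the \emph{Schubert polytopes}.

Eur, Sanchez and Supina \cite[Theorem B]{ESS} proved that $\G$ is universal for strongly valuative invariants on $\M(W,O)$ with values in a $\Q$-vector space. They deduced that Schubert polytopes give a basis after tensoring with $\Q$ and dividing by the action of $W$. Integral Schubert bases for labeled objects are known for matroids \cite{DF,Ham,EHL} and for delta-matroids \cite{EFLS}. The proofs in \cite{DF,EFLS} intersect cones with $\conv O$. As pointed out in \cite{ESS}, in general this does not produce Coxeter matroid polytopes.

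\subsection*{Main results}
Our first theorem weakens the hypothesis in the theorem of Derksen and Fink to the single identity \eqref{eq:val}.

\begin{theorem}\label{thm:poly}
Let $f$ be a function on the (poly)matroids of rank $r$ on $\underline d$, with values in any abelian group $A$.
\begin{enumerate}
\item If $f$ is classically valuative, then it is strongly valuative.
\item If $f$ is a classically valuative invariant, then $f=\varphi\circ\G$ for a unique homomorphism $\varphi$ from the group generated by the values of $\G$ to $A$.
\item Both statements fail for $(d,r)=(15,4)$, for matroids and for polymatroids, if \eqref{eq:val} is required only when $\Pi_1,\Pi_2$ are the halves of a polytope cut by a hyperplane.
\end{enumerate}
\end{theorem}

The second theorem removes both restrictions from the result of \cite{ESS}: it is integral, and it covers functions that are not invariants. Let $D(u)=\{s\in I\mid\ip u{\alpha_s}\ge0\}$, and let $W_J$ be the subgroup generated by $J\subseteq I$.

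\begin{theorem}\label{thm:cox}
For every finite reflection group $W$ and every orbit $O$:
\begin{enumerate}
\item the indicator functions of the Schubert polytopes are a $\Z$-basis of $P(W,O)$;
\item $P(W,O)\cong\bigoplus_{u\in O}\Z[W/W_{D(u)}]$ as a $W$-module, so
\[
p(W,O)=\sum_{u\in O}\frac{|W|}{|W_{D(u)}|};
\]
\item the elements $\G(\Omega(u))$, $u\in O$, are a basis of the group $\Lambda$ generated by the values of $\G$, and every strongly valuative invariant with values in an abelian group $A$ is $\varphi\circ\G$ for a unique homomorphism $\varphi:\Lambda\to A$.
\end{enumerate}
\end{theorem}

An explicit expansion in this basis is given in Theorem~\ref{thm:expand}. The third theorem extends Theorem~\ref{thm:poly}(a) to Coxeter matroids.

\begin{theorem}\label{thm:class}
Every classically valuative function is strongly valuative on each of the following families:
\begin{enumerate}
\item $\M(W,O)$ for $W$ of type $A_n$ or $B_n=C_n$, and any $O$;
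\item $\M(W,O)$ for $W$ dihedral, and any $O$;
\item $\M(W,O)$ for $W$ a simply laced Weyl group and $O$ minuscule;
\item the members of $\M(W,O)$ that are realizable over $\mathbb C$, for any Weyl group and any orbit of weights.
\end{enumerate}
In cases (a)--(c), $\G$ is therefore universal for classically valuative invariants.
\end{theorem}

Case (a) contains flag matroids, symplectic matroids and delta-matroids, and case (c) contains even delta-matroids. We do not know whether \eqref{eq:val} suffices on all of $\M(W,O)$ for the remaining orbits of types $D$, $E$, $F$ and $H$. Theorem~\ref{thm:cox} has no such exceptions.

\section{Coxeter matroids and their polytopes}

Let $h_\Pi(\omega)=\max_{y\in\Pi}\ip\omega y$. The edges of $\Pi$ are parallel to roots if and only if $h_\Pi$ is linear on every chamber \cite{ACEP}. We then call $\Pi$ a \emph{generalized permutohedron}, and define $v_\Pi$, $\nu_\Pi$ and $\G(\Pi)$ as above. Convexity of a piecewise linear function can be checked across walls. So $v:W\to V$ has the form $v_\Pi$ if and only if
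\begin{equation}\label{eq:wall}
v(w)-v(ws)\in\R_{\ge0}\,w\alpha_s\qquad(w\in W,\ s\in I).
\end{equation}
We have $\nu_{g\Pi}(w)=\nu_\Pi(g^{-1}w)$. Since $O$ lies on a sphere, every point of $O$ in a member of $\M(W,O)$ is a vertex of it.

For a root $\alpha$ with reflection $s_\alpha$, put $\pi_\alpha x=x$ if $\ip x\alpha\ge0$, and $\pi_\alpha x=s_\alpha x$ otherwise. Write $\pi_s=\pi_{\alpha_s}$. The \emph{Bruhat order} on $O$ is generated by the relations $x\le\pi_\alpha x$ for positive $\alpha$. We use the following standard facts, which come from the lifting property and the word property \cite[Chapters 2 and 3]{BB}.
\begin{itemize}
\item Each $\pi_s$ is idempotent and order-preserving.
\item The map $\pi_w=\pi_{s_1}\cdots\pi_{s_k}$ does not depend on the reduced word $w=s_1\cdots s_k$. Hence $\pi_w\pi_s$ equals $\pi_w$ if $ws<w$, and $\pi_{ws}$ otherwise.
\item If $w_J$ is the longest element of $W_J$, then $\pi_{w_J}x$ is the unique $u\in W_Jx$ with $J\subseteq D(u)$.
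\end{itemize}
This action of the $0$-Hecke monoid is also the tool used for Schubert matroids in \cite{ESS}.

\begin{lemma}\label{lem:profile}\
\begin{enumerate}
\item A function $\nu:W\to O$ is a profile if and only if, for all $w$ and $s$, one of $\nu(w),\nu(ws)$ is the image of the other under $\pi_s$.
\item Every vertex of $\Pi\in\M(W,O)$ is $\le\nu_\Pi(1)$.
\item For $\Pi,\Pi'\in\M(W,O)$, we have $\Pi\subseteq\Pi'$ if and only if $\nu_\Pi(w)\le\nu_{\Pi'}(w)$ for all $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition \eqref{eq:wall} says that $\nu(w)-s\nu(ws)\in\R_{\ge0}\alpha_s$. The two points have the same norm. So this means that either $\nu(w)=s\nu(ws)$, or $\nu(w)=\nu(ws)$ and $\ip{\nu(w)}{\alpha_s}\ge0$. This proves (a).

If $ws>w$, then $w\alpha_s$ is positive, and \eqref{eq:wall} gives $v_\Pi(ws)\le v_\Pi(w)$. This proves (b).

If $\nu_\Pi(w)\le\nu_{\Pi'}(w)$, their difference is a nonnegative combination of positive roots, so $h_\Pi\le h_{\Pi'}$ on $wC$. The converse in (c) is (b) applied to $w^{-1}\Pi'$.
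\end{proof}

By Lemma~\ref{lem:profile}(a), $w\mapsto\pi_{w^{-1}}u$ is a profile. We take this as the working definition of $\Omega(u)$. It agrees with the one in the introduction by Lemmas~\ref{lem:profile}(b) and~\ref{lem:schubert}(a), because lower Bruhat intervals are Coxeter matroids \cite{CDM,ESS}.

We call $\Pi\in\M(W,O)$ \emph{$\alpha$-closed} if $\pi_\alpha$ maps its vertex set into itself. This is equivalent to
\begin{equation}\label{eq:closed}
h_\Pi(\omega)\ge h_\Pi(s_\alpha\omega)\quad\text{whenever }\ip\omega\alpha\ge0 .
\end{equation}
Indeed, for such $\omega$ we have $\ip{s_\alpha\omega}x\le\ip\omega{\pi_\alpha x}$, which gives one direction. Conversely, assume \eqref{eq:closed}, and let $x$ be a vertex with $\ip x\alpha<0$. Then $\ip\omega{s_\alpha x}$ is at most $h_\Pi(s_\alpha\omega)\le h_\Pi(\omega)$ if $\ip\omega\alpha\ge0$, and at most $\ip\omega x$ otherwise. So $s_\alpha x\in\Pi$.

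\begin{lemma}\label{lem:schubert}
Let $\Pi\in\M(W,O)$.
\begin{enumerate}
\item If $\nu_\Pi(g)=u$, then $\Pi\subseteq g\Omega(u)$.
\item $g\Omega(u)=\Omega(u')$ if and only if $u=u'$ and $g\in W_{D(u)}$.
\item If $\Pi$ is $\alpha$-closed or $(-\alpha)$-closed for each root $\alpha$, then $\Pi$ is a Schubert polytope.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may take $g=1$. Since $\nu_\Pi(ws)\le\pi_s\nu_\Pi(w)$, induction on length gives $\nu_\Pi(w)\le\pi_{w^{-1}}u$. Apply Lemma~\ref{lem:profile}(c).

(b) The profile of $g\Omega(u)$ is $w\mapsto\pi_{w^{-1}g}u$, and its least value is $u$. So equality forces $u=u'$ and $\pi_gu=u$. No $\pi_s$ lowers a point, so every letter in a reduced word of $g$ lies in $D(u)$. Conversely, if $s\in D(u)$, then $\pi_{ws}u=\pi_wu$ for all $w$, so $s\Omega(u)=\Omega(u)$.

(c) Let $c$ be the sum of the vertices. If $\Pi$ is $(-\alpha)$-closed but not $\alpha$-closed, then pairing vertices by $s_\alpha$ shows that $\ip c\alpha<0$. After applying an element of $W$ we have $-c\in C$, and then $\Pi$ is $\alpha$-closed for every negative root. Its vertex set is thus a lower set containing $u=\nu_\Pi(1)$. Lemma~\ref{lem:profile}(b) gives $\Omega(u)\subseteq\Pi$, and (a) gives equality.
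\end{proof}

\section{The valuative property}

The next lemma is essentially contained in \cite{DF} and \cite[Theorem A]{ESS}. We include the short proof.

\begin{lemma}\label{lem:local}
For generalized permutohedra $\Pi_k$, we have $\sum a_k[\Pi_k]=0$ if and only if $\sum a_kU_{\nu_{\Pi_k}(w)}=0$ for every $w\in W$. In particular, $\G$ is strongly valuative.
\end{lemma}
\begin{proof}
Suppose that $\sum a_k[\Pi_k]=0$. Choose $\omega\in wC$ that separates the distinct points among the $v_{\Pi_k}(w)$. Multiply the relation by the indicator function of $\{y\mid\ip\omega y\ge c\}$ and take Euler characteristics. We find that the $a_k$ with $\ip\omega{v_{\Pi_k}(w)}\ge c$ sum to zero, for every $c$. This is the stated condition.

For the converse, let $C_J$ be the face of $C$ fixed by $W_J$. The Brianchon--Gram formula for a generalized permutohedron reads
\[
[\Pi]=\sum_{J\subseteq I}\ \sum_{w\in W/W_J}(-1)^{|J|}
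\big[\{y\mid\ip\omega y\le\ip\omega{v_\Pi(w)}\text{ for all }\omega\in wC_J\}\big].
\]
(As in \cite[Theorem 4.2]{DF}, add $\varepsilon$ times a $W$-permutohedron to $\Pi$ and let $\varepsilon\downarrow0$.) With coset representatives fixed, each term depends on a single value of $\nu_\Pi$. So the terms cancel in $\sum a_k[\Pi_k]$.
\end{proof}

A member $\Pi$ of a family $\C$ of generalized permutohedra is \emph{extremal} if, for some $w$, it contains every $\Pi'\in\C$ with $\nu_{\Pi'}(w)=\nu_\Pi(w)$.

\begin{corollary}\label{cor:indep}
The extremal members of $\C$ have linearly independent indicator functions.
\end{corollary}
\begin{proof}
In a nontrivial relation, take an inclusion-minimal polytope $\Pi$ with nonzero coefficient, and the corresponding $w$. No other polytope in the relation has the same profile value at $w$. This contradicts Lemma~\ref{lem:local}.
\end{proof}

\section{Decompositions into Schubert polytopes}

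For $\Pi\in\M(W,O)$ and a coset $wW_J$, put
\[
\Omega_{w,J}(\Pi)=w\,\Omega\big(\pi_{w_J}\nu_\Pi(w)\big).
\]
This does not depend on the representative $w$. Indeed, $\nu_\Pi$ maps the coset into one $W_J$-orbit by Lemma~\ref{lem:profile}(a), and $W_J$ stabilizes $\Omega(\pi_{w_J}\nu_\Pi(w))$ by Lemma~\ref{lem:schubert}(b).

\begin{theorem}\label{thm:expand}
For every $\Pi\in\M(W,O)$,
\[
[\Pi]=\sum_{J\subseteq I}\ \sum_{w\in W/W_J}(-1)^{|J|}\,[\Omega_{w,J}(\Pi)].
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local} it suffices to compare profiles at each element of $W$. Both sides are $W$-equivariant, so we need only do this at $1$.

Represent each coset by its longest element. The sum then runs over the pairs $(w,J)$ with $J\subseteq\operatorname{Des}(w)=\{s\mid ws<w\}$. For such a pair, the profile of $\Omega_{w,J}(\Pi)$ at $1$ is
\[
\pi_w\pi_{w_J}\nu_\Pi(w)=\pi_w\nu_\Pi(w),
\]
which does not depend on $J$. The sum of $(-1)^{|J|}$ over $J\subseteq\operatorname{Des}(w)$ vanishes unless $w=1$. The one remaining term is $U_{\nu_\Pi(1)}$.
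\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cox}]
The Schubert polytopes span by Theorem~\ref{thm:expand}. They are extremal by Lemma~\ref{lem:schubert}(a), hence independent. This proves (a), and (b) follows from Lemma~\ref{lem:schubert}(b).

The element $\G(\Omega(u))=\sum_wU_{\pi_wu}$ is $|W_{D(u)}|\,U_u$ plus terms $U_x$ with $x>u$. So these elements are independent. They generate $\Lambda$ by (a), since $\G$ is a strongly valuative invariant. Given $f$, define $\varphi(\G(\Omega(u)))=f(\Omega(u))$. Then $f$ and $\varphi\circ\G$ are strongly valuative and agree on all Schubert polytopes, so they are equal.
\end{proof}

\begin{example}
For matroids of rank $2$ on four elements, the formula gives $1+6+4+4+12+6=33$, as in \cite{DF}. For complete flag matroids on $n$ elements, $D(u)$ is the descent set of the permutation $u$. So $p(W,O)$ is the number $p_n$ of pairs of permutations with no common descent. By \cite{CSV},
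\[
\sum_{n\ge0}p_n\frac{x^n}{n!^2}=\Big(\sum_{n\ge0}\frac{(-x)^n}{n!^2}\Big)^{-1},
\qquad p_1,p_2,\ldots=1,\ 3,\ 19,\ 211,\ 3651,\ \ldots
\]
\end{example}

\section{Classical valuations and enlargements}

We use \eqref{eq:val} by letting a given polytope play the role of the intersection. The idea of extending a polytope in a root direction is suggested by the half-lines added in \cite[Appendix A]{DF}.

\begin{definition}
An \emph{$\alpha$-enlargement} of $\Pi$ is a polytope $\Pi_+\supseteq\Pi$ with $h_{\Pi_+}(\omega)=h_\Pi(\omega)$ whenever $\ip\omega\alpha\le0$. Equivalently, $\Pi\subseteq\Pi_+\subseteq\Pi+\R_{\ge0}\alpha$. It is \emph{proper} if $\Pi_+\ne\Pi$.
\end{definition}

\begin{lemma}\label{lem:glue}
Let $\Pi_+$ be an $\alpha$-enlargement and $\Pi_-$ a $(-\alpha)$-enlargement of $\Pi$. Then $\Pi_+\cap\Pi_-=\Pi$, and $\Pi_+\cup\Pi_-$ is convex.
\end{lemma}
\begin{proof}
A point of the intersection satisfies $\ip\omega y\le h_\Pi(\omega)$ for all $\omega$, so it lies in $\Pi$.

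The convex hull of the union has support function $h_{\Pi_+}$ where $\ip\omega\alpha\ge0$, and $h_{\Pi_-}$ where $\ip\omega\alpha\le0$. Any point of it has the form $z=y+c\alpha$ with $y\in\Pi$, say with $c\ge0$. If $\ip\omega\alpha\le0$, then $\ip\omega z\le\ip\omega y\le h_{\Pi_+}(\omega)$. For the other $\omega$ we already know that $\ip\omega z\le h_{\Pi_+}(\omega)$. So $z\in\Pi_+$.
\end{proof}

The proof describes the support function of the union, and each vertex of the union is a vertex of $\Pi_+$ or $\Pi_-$. So if $\Pi_+$ and $\Pi_-$ are both in $\M(W,O)$, or are both polymatroid polytopes, then so is their union.

Call $\Pi$ \emph{reducible} in a family $\C$ if, for some root $\alpha$, it has a proper $\alpha$-enlargement and a proper $(-\alpha)$-enlargement which, together with their union, belong to $\C$.

\begin{proposition}\label{prop:reduce}
Let $\C$ be a finite family of generalized permutohedra in which every member is extremal or reducible. Then the extremal members give a basis of the module of indicator functions, and every classically valuative function on $\C$ is strongly valuative.
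\end{proposition}
\begin{proof}
For reducible $\Pi$ and classically valuative $f$, we have
\[
f(\Pi)=f(\Pi_+)+f(\Pi_-)-f(\Pi_+\cup\Pi_-),
\]
and the three polytopes on the right strictly contain $\Pi$. Taking $f(\Pi)=[\Pi]$, downward induction shows that the extremal members span. They are a basis by Corollary~\ref{cor:indep}. For general $f$, let $\widehat f$ be the homomorphism that agrees with $f$ on this basis. The same induction gives $f(\Pi)=\widehat f([\Pi])$ for all $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(a),(b) for polymatroids]
For $i\ne j$, define $\rk^+(X)=\rk(\theta X)$, where $\theta X=X\cup\{j\}$ if $i\in X$, and $\theta X=X$ otherwise. The map $\theta$ preserves unions, and $\theta(X\cap Y)\subseteq\theta X\cap\theta Y$. So $\rk^+$ is a polymatroid of rank $r$. It satisfies $\rk^+\ge\rk$, with equality unless $i\in X$ and $j\notin X$. Thus $Q(\rk^+)$ is an $(e_i-e_j)$-enlargement of $Q(\rk)$.

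Suppose that $Q(\rk)$ is not reducible, and put $a_i=\rk(\{i\})$. Then $\rk(\{i,j\})=\max(a_i,a_j)$ for all $i,j$. By submodularity, $\rk$ equals the function $\rk_a(X)=\max_{i\in X}a_i$ on nonempty sets. Relabel so that $a_1\le\dots\le a_d$. Any polymatroid taking the value $a_k$ on $\underline k$ for all $k$ is at most $\rk_a$, by monotonicity. So $Q(\rk_a)$ is extremal, and Proposition~\ref{prop:reduce} gives (a). It also shows that the $Q(\rk_a)$ span; this is the basis of \cite[Theorem 5.4]{DF}.

For weakly increasing $a$, the sum $\G(\rk_a)$ has a term whose index has partial sums $a$. The partial sums of all its other indices are entrywise at least $a$. So these values of $\G$ are independent, and (b) follows as in the proof of Theorem~\ref{thm:cox}(c).
\end{proof}

\begin{remark}
The construction creates no new rank values, so it applies to the real polymatroids with ranks in a fixed finite set. Any finitely many generalized permutohedra of type $A$ can be translated together into the positive orthant, and a relation among them splits according to the coordinate sum. Hence \eqref{eq:val} implies the strong valuative property for all generalized permutohedra of type $A$, and likewise for the lattice ones.
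\end{remark}

Lemma~\ref{lem:schubert} and Proposition~\ref{prop:reduce} give the following criterion.

\begin{corollary}\label{cor:crit}
Suppose that, for every root $\alpha$, each member of $\M(W,O)$ that is not $\alpha$-closed has a proper $\alpha$-enlargement in $\M(W,O)$. Then every member is Schubert or reducible, and classically valuative functions on $\M(W,O)$ are strongly valuative.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:class}(b)]
Let $\Pi_+=\conv(O\cap(\Pi+\R_{\ge0}\alpha))$. This is an $\alpha$-enlargement, and it is $\alpha$-closed. Consider an edge with outer normal $\omega$. If $\ip\omega\alpha<0$, it is an edge of $\Pi$. If $\ip\omega\alpha=0$, it is parallel to $\alpha$. If $\ip\omega\alpha>0$, its ends lie on the semicircle where $\ip\cdot\alpha\ge0$, and the arc between them lies in $\Pi+\R_{\ge0}\alpha$. The ends are then consecutive points of $O$, so they differ by a reflection. Corollary~\ref{cor:crit} applies.
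\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(c)]
Normalize the roots by $\ip\beta\beta=2$, so that $\ip x\beta\in\{-1,0,1\}$ for all $x\in O$ and $\beta\in\Phi$. Fix $\alpha$, put $t=s_\alpha$, and call $\ip x\alpha$ the \emph{level} of $x$. Let $M$ be the vertex set of $\Pi$. Then $\Pi_+=\conv(M\cup\pi_\alpha M)$ is an $\alpha$-enlargement. By Corollary~\ref{cor:crit} it suffices to show that its edges are parallel to roots.

An edge $[x,y]$ not parallel to $\alpha$ is exposed by some $\omega$ with $\ip\omega\alpha\ne0$. If $\ip\omega\alpha<0$, it is an edge of $\Pi$. Otherwise $x,y$ are the only maximizers of $\omega$ on $M\cup tM$. If both lie in $M$, or both in $tM$, we have an edge of $\Pi$ or of $t\Pi$. So assume that $x\in M\setminus tM$ and $y\in tM\setminus M$. Both then have level $1$.

Take the least $c>0$ for which $\omega-c\alpha$ has a further maximizer on $M\cup tM$. We have $c\le\ip\omega\alpha/2$. The new maximizers are a set $Z\subseteq M\cap tM$ of level $0$, together with $tx$ and $ty$ if $c=\ip\omega\alpha/2$. So the face of $\Pi$ exposed by $\omega-c\alpha$ has as vertices $x$, the points of $Z$, and possibly $ty$.

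The segment $[x,ty]$ is not an edge of $\Pi$. If it were, $x-ty$ would be a root of level $2$, hence $\alpha$, and then $x=y$. Therefore $Z\ne\emptyset$ and no edge of the face crosses level $0$. The part of the face of nonnegative level is thus a pyramid with apex $x$ over $\conv Z$. For $z\in Z$ it follows that $[x,z]$ is an edge of $\Pi$. Likewise $[y,z]$ is an edge of $t\Pi$.

So $\beta=x-z$ and $\beta'=y-z$ are roots of level $1$, with $\ip z\beta=\ip z{\beta'}=-1$. Since $\beta'-\alpha=t\beta'$ is a root,
\[
-1\le\ip x{\beta'-\alpha}=\ip\beta{\beta'}-2 .
\]
Hence $\ip\beta{\beta'}=1$, and $x-y=\beta-\beta'$ is a root.
\end{proof}

For the next proof, let $G$ be a connected complex reductive group with maximal torus $T$ and Weyl group $W$. Let $O$ be the orbit of the highest weight of an irreducible representation. For $\xi$ in the $G$-orbit of a highest weight vector, the convex hull $\Pi(\xi)$ of the weights occurring in $\xi$ belongs to $\M(W,O)$ \cite{GS}. These are the \emph{realizable} polytopes.

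\begin{proof}[Proof of Theorem~\ref{thm:class}(d)]
Suppose that $\Pi=\Pi(\xi)$ is not a Schubert polytope. By Lemma~\ref{lem:schubert}(c), there is a root $\alpha$ for which it is neither $\alpha$-closed nor $(-\alpha)$-closed. Put $\Pi_\pm=\Pi(u_\pm\xi)$, where $u_\pm$ is generic in the root subgroup $N_{\pm\alpha}$. Elements of $N_\alpha$ shift weights only in the direction $\alpha$, so $\Pi_\pm$ is a $(\pm\alpha)$-enlargement.

Let $x$ be a vertex of $\Pi$ with $\ip x{\alpha^\vee}=-m<0$. The component of $u_+\xi$ of weight $s_\alpha x$ is a polynomial of degree exactly $m$ in the parameter of $u_+$. So $s_\alpha x\in\Pi_+$. Hence $\Pi_+$ is proper, and similarly so is $\Pi_-$.

A generic element $g$ of the group generated by $T$ and $N_{\pm\alpha}$ factors as $b_-u_+=b_+u_-$, with $b_\mp\in TN_{\mp\alpha}$ and $u_\pm$ generic. So the support function of $\Pi(g\xi)$ is $h_{\Pi_+}$ where $\ip\omega\alpha\ge0$, and $h_{\Pi_-}$ where $\ip\omega\alpha\le0$. Thus $\Pi_+\cup\Pi_-=\Pi(g\xi)$ is realizable, and Proposition~\ref{prop:reduce} applies.
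\end{proof}

\section{Flag matroids: type $A$}

Write $X+l$ for $X\cup\{l\}$. For a real function $h$ on the subsets of a finite set $E$, with $h(\emptyset)=0$, put $\partial_l(X)=h(X+l)-h(X)$. We call $h$ a \emph{flag function} if, for all $X$ and distinct $l,m\notin X$,
\begin{equation}\label{eq:flag}
\partial_l(X+m)\le\partial_l(X),\quad\text{with strict inequality only if }\partial_l(X)=\partial_m(X).
\end{equation}
Equivalently, $h$ is submodular, and the multiset $\mu(X)$ of increments met in building up $X$ one element at a time does not depend on the order.

Let $W$ permute the coordinates of $\R^E$, and put $e_X=\sum_{l\in X}e_l$. By \eqref{eq:wall}, setting $h(X)=h_\Pi(e_X)$ identifies $\M(W,O)$ with the flag functions for which $\mu(E)$ is the multiset of coordinates of a point of $O$.

The following lemma is a flag version of the description of single-element extensions by modular cuts \cite[\S7.2]{Ox}.

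\begin{lemma}\label{lem:ext}
Let $h$ be a flag function on $E$, let $i\notin E$, and let $\varepsilon:2^E\to\R$. Setting $h(X+i)=h(X)+\varepsilon(X)$ gives a flag function on $E+i$ if and only if, for all $X$ and distinct $l,m\in E\setminus X$:
\begin{itemize}
\item[(E1)] $\varepsilon(X+l)\le\varepsilon(X)$, with strict inequality only if $\varepsilon(X)=\partial_l(X)$;
\item[(E2)] if $\varepsilon(X+l)$ and $\varepsilon(X+m)$ are both less than $\varepsilon(X)$, then
\[
\partial_m(X+l)\le\max\big(\varepsilon(X+l),\varepsilon(X+m)\big).
\]
\end{itemize}
The pointwise maximum of two such functions $\varepsilon$ is another one.
\end{lemma}
\begin{proof}
Condition (E1) is \eqref{eq:flag} for the pairs containing $i$. Assume it. We can then move $i$ to the end of any ordering without changing the multiset of increments, so this multiset does not depend on the order.

It remains to examine submodularity for $l,m$ over $X+i$. Denote the values of $\varepsilon$ on $X$, $X+l$, $X+m$, $X+l+m$ by $\varepsilon_0,\varepsilon_l,\varepsilon_m,\varepsilon_{lm}$. The condition is
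\[
\partial_m(X+l)+\varepsilon_{lm}-\varepsilon_l\le\partial_m(X)+\varepsilon_m-\varepsilon_0 .
\]
It holds if $\varepsilon_l$ or $\varepsilon_m$ equals $\varepsilon_0$. Otherwise $\varepsilon_0=\partial_m(X)$, and it becomes
\[
\partial_m(X+l)+\varepsilon_{lm}\le\varepsilon_l+\varepsilon_m .
\]
This follows from (E2), since $\varepsilon_{lm}\le\min(\varepsilon_l,\varepsilon_m)$. If (E2) fails, then $\varepsilon_l\ne\partial_m(X+l)$, so $\varepsilon_{lm}=\varepsilon_l$ by (E1), and the inequality fails too.

Finally, suppose that the maximum of two such functions drops from $X$ to $X+l$. Then so does a function that attains the maximum at $X$. Hence (E1) and (E2) pass to the maximum.
\end{proof}

\begin{proposition}\label{prop:A}
In type $A$, the hypothesis of Corollary~\ref{cor:crit} holds for every orbit.
\end{proposition}
\begin{proof}
Let $h$ be the flag function of $\Pi$, and let $\alpha=e_i-e_j$. For $X\subseteq E\setminus\{i\}$, put $\varepsilon'(X)=\partial_j(X)$ if $j\notin X$. If $j\in X$, let $\varepsilon'(X)$ be a fixed constant smaller than all increments of $h$.

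The function $\varepsilon'$ satisfies (E1) and (E2). There is nothing to check if $j\in X$. If $j\notin X+l+m$, apply Lemma~\ref{lem:ext} with $j$ as the new element. For $l=j$, (E1) is clear. For $j\in\{l,m\}$, the hypothesis of (E2) gives $\partial_l(X)=\partial_m(X)$. So $\partial_m(X+l)=\partial_l(X+m)$, and this number is one of the two terms of the maximum.

By Lemma~\ref{lem:ext}, replacing $\partial_i$ by $\max(\partial_i,\varepsilon')$ gives a flag function $h^+\ge h$. It is given by
\begin{equation}\label{eq:plus}
h^+(X+i)=\max\big(h(X+i),h(X+j)\big)\qquad(i,j\notin X),
\end{equation}
and it agrees with $h$ on all other sets. An ordering that ends in $i$ shows that $\mu(E)$ is unchanged. So $h^+$ defines an $\alpha$-enlargement in $\M(W,O)$. If $h^+=h$, then \eqref{eq:closed} holds on the generators of every chamber in the half-space $\ip\omega\alpha\ge0$, and $\Pi$ is $\alpha$-closed.
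\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(a),(b) for matroids]
Apply Proposition~\ref{prop:A}, Corollary~\ref{cor:crit} and Theorem~\ref{thm:cox}(c) to an orbit of $0/1$-vectors.
\end{proof}

\begin{example}
For a matroid, \eqref{eq:plus} is a principal extension followed by a deletion: $i$ is moved to a generic point of the span of $i$ and $j$. Take the matroid of rank $2$ with parallel classes $\{1,2\}$ and $\{3,4\}$, and let $(i,j)=(1,3)$. Then $\Pi$ is a square, $\Pi_\pm$ are the pyramids on its two sides, and their union is the octahedron.
\end{example}

\section{Symplectic flag matroids: type $B$}

Let $W$ be the group of signed permutations of $\R^n$. Put $\bar l=-l$ and $e_{\bar l}=-e_l$. A \emph{signed set} is a subset of $\{\pm1,\dots,\pm n\}$ containing no pair $l,\bar l$. A \emph{transversal} is a signed set of size $n$. By \eqref{eq:wall}, setting $h(X)=h_\Pi(e_X)$ identifies $\M(W,O)$ with the functions $h$ on signed sets such that:
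\begin{itemize}
\item[(B1)] $h$ is a flag function on every transversal $T$;
\item[(B2)] the absolute values of the entries of $\mu(T)$ are those of the coordinates of a point of $O$;
\item[(B3)] $h(Y+l)+h(Y+\bar l)\ge2h(Y)$ whenever $|Y|=n-1$ and $l,\bar l\notin Y$.
\end{itemize}
By convexity, (B3) then holds for $Y$ of any size. By (B2), $|\partial_l(Y)|=|\partial_{\bar l}(Y)|$ when $|Y|=n-1$.

We use three kinds of enlargement in turn. Each is constructed only after the previous kind has been exhausted.

\begin{lemma}\label{lem:B1}
If $\Pi$ is not $e_i$-closed, where $i\in\{\pm1,\dots,\pm n\}$, then it has a proper $e_i$-enlargement in $\M(W,O)$.
\end{lemma}
\begin{proof}
Put $h^+(X+i)=\max(h(X+i),h(X+\bar i))$, and leave $h$ unchanged on sets not containing $i$. Then $h^+\ne h$ by \eqref{eq:closed}. Lemma~\ref{lem:ext} gives (B1). An ordering that ends in $i$ has last increment $|\partial_i(X)|$, which gives (B2).

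Condition (B3) is clear if $h^+(Y)=h(Y)$. Otherwise $Y=X+i$ and $h^+(Y)=h(X+\bar i)$, and it follows from (B3) for $h$ at $X+\bar i$.
\end{proof}

\begin{lemma}\label{lem:B2}
Suppose that $\Pi$ is $e_j$-closed for all $j>0$, and fix $i>0$. For signed sets $X$ not containing $i$ or $\bar i$, let $T(X)$ be the transversal obtained by adding $i$, and adding $\bar j$ for every other unused index $j>0$. Put
\[
\varepsilon(X)=\max\{\partial_l(X)\mid l\in T(X)\setminus X\},\qquad h^+(X+i)=h(X)+\varepsilon(X),
\]
and leave $h$ unchanged on sets not containing $i$. Then $h^+$ defines an $e_i$-enlargement in $\M(W,O)$.
\end{lemma}
\begin{proof}
For $j>0$ we have $\partial_j\ge\partial_{\bar j}$ and $\partial_j+\partial_{\bar j}\ge0$, so $\partial_j\ge0$. In particular $\varepsilon\ge\partial_i\ge0$. By submodularity, $\varepsilon(X)$ is the largest entry of the multiset $R(X)=\mu(T(X))\setminus\mu(X)$.

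\emph{Condition (E1).} Let $p=\partial_l(X)$. If $l<0$, then $T(X+l)=T(X)$. If $l>0$, then $T(X)=U+\bar l$ and $T(X+l)=U+l$ for some $U\supseteq X$. Here $y=\partial_l(U)$ satisfies $0\le y\le p$, and $\partial_{\bar l}(U)=\pm y$. So $R(X+l)$ arises from $R(X)$ in two steps: possibly replace an entry $-y$ by $y$, where $0<y\le p$, and then delete an entry $p$. The largest entry is nonnegative. It cannot increase under this operation, and it can decrease only if it equals $p$.

\emph{Condition (E2).} Suppose that it fails. Then $\partial_l(X)=\partial_m(X)=\varepsilon(X)$, and
\[
\varepsilon(X)\ge c:=\partial_m(X+l)>\max\big(\varepsilon(X+l),\varepsilon(X+m)\big).
\]
For $Y\supseteq X$, let $\rho(Y)$ count the entries $\ge c$ in $\mu(Y)\setminus\mu(X)$. On each transversal, $\rho$ is weakly increasing and submodular. We have
\[
\rho(T(X))\ge1,\qquad\rho(T(X+l))=\rho(T(X+m))=1,\qquad\rho(T(X+l+m))\ge2 .
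\]
Thus $T(X+l+m)$ differs from both $T(X+l)$ and $T(X+m)$, so $l,m>0$.

Put $U=T(X)\setminus\{\bar l,\bar m\}$. Since $\rho(U+l)\le1$ and $\rho(U+m)\le1$, submodularity gives $\rho(U)=0$ and $\rho(U+l+m)=2$. By (B2), the two increments from $U$ to any transversal containing it have absolute value at least $c$. Since $\rho(U+\bar l+\bar m)\ge1$, we may assume by symmetry that $\partial_{\bar l}(U)\ge c$. The increment $\partial_m(U+\bar l)$ is nonnegative, hence also at least $c$. So $\rho(U+\bar l+m)=2$. But $U+\bar l+m=T(X+m)$, a contradiction.

Lemma~\ref{lem:ext} now gives (B1). For $|X|=n-1$ we have $\varepsilon(X)=\partial_i(X)$. This gives (B2), and shows that $h^+=h$ on transversals. Condition (B3) needs checking only when $Y=X+i$ and $h^+(Y)=h(X+\bar l)$, where $l>0$ is the unused index. In that case
\[
h(X+i+l)\ge h(X+i+\bar l)\ge h(X+\bar l),
\]
as required.
\end{proof}

The last step holds for any $W$. Fix $J\subseteq I$, and let $\Phi_J$ be the root system of $W_J$. Write elements of $W$ uniquely as $xy$, with $x\in W_J$ and $y$ shortest in $W_Jy$. We call such $y$ \emph{minimal}.

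\begin{lemma}\label{lem:ind}
Let $F$ be a Coxeter matroid polytope for $W_J$ with vertices in $O$. Then $xy\mapsto\pi_{y^{-1}}\nu_F(x)$ is the profile of a polytope $\Ind F\in\M(W,O)$. Moreover:
\begin{enumerate}
\item $\Ind$ takes Schubert polytopes to Schubert polytopes, and reducible polytopes to reducible polytopes;
\item if $\Pi\in\M(W,O)$ is $\alpha$-closed for all negative roots $\alpha\notin\Phi_J$, then $\Pi=\Ind F$ for some $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We check Lemma~\ref{lem:profile}(a) for $xy$ and $xys$. It is clear if $ys$ is minimal. Otherwise $ys=s'y>y$ for some $s'\in J$, by Deodhar's lemma, and so $\pi_s\pi_{y^{-1}}=\pi_{y^{-1}}\pi_{s'}$. The condition then follows from the one for $\nu_F(x)$ and $\nu_F(xs')$.

(a) For $g\in W_J$ we have $\pi_{y^{-1}}\pi_{x^{-1}g}=\pi_{(xy)^{-1}g}$, since lengths add. This proves the first claim. The map $\Ind$ is injective, and it preserves inclusions by Lemma~\ref{lem:profile}(c). A root $\alpha\in\Phi_J$ has the same sign on $xyC$ as on $xC$. So $\Ind$ takes proper $\alpha$-enlargements to proper $\alpha$-enlargements.

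(b) Let $F$ have profile $\nu_\Pi|_{W_J}$. Suppose that $y<ys$ are both minimal. Then $xy\alpha_s$ is a positive root outside $\Phi_J$, so $\Pi$ is $\beta$-closed for $\beta=xys\alpha_s$. As $\beta$ is nonnegative on $xysC$, we get $\ip{v_\Pi(xys)}\beta\ge0$, that is, $\ip{\nu_\Pi(xys)}{\alpha_s}\ge0$. Hence $\nu_\Pi(xys)=\pi_s\nu_\Pi(xy)$. Prefixes of minimal elements are minimal, so induction on the length of $y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(a)]
Type $A$ is Proposition~\ref{prop:A}. In type $B$, let $\Pi$ be a polytope that is not reducible. By Proposition~\ref{prop:reduce} it suffices to show that $\Pi$ is a Schubert polytope. By Lemma~\ref{lem:B1} we may change signs so that $\Pi$ is $e_j$-closed for all $j>0$.

Suppose that the enlargement in Lemma~\ref{lem:B2} is proper for some $i$. Then $\Pi$ has no proper $(-e_i)$-enlargement, so it is $(-e_i)$-closed by Lemma~\ref{lem:B1}. It is therefore invariant under the $i$th sign change. Reflecting the proper $e_i$-enlargement now gives a proper $(-e_i)$-enlargement, a contradiction.

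So $h(X+i)\ge h(X+\bar j)$ for all distinct $i,j>0$ and all $X$ avoiding $\pm i,\pm j$. We also have $h(X+i+j)\ge h(X+\bar i+\bar j)$. By \eqref{eq:closed}, $\Pi$ is $(e_i+e_j)$-closed.

Take $W_J$ to be the symmetric group, so that the positive roots outside $\Phi_J$ are the $e_i$ and the $e_i+e_j$. Lemma~\ref{lem:ind}(b) gives $-\Pi=\Ind F$. Since $-1\in W$, the polytope $-\Pi$ is not reducible, and so neither is $F$. By Proposition~\ref{prop:A}, $F$ is a Schubert polytope. Hence so are $-\Pi$ and $\Pi$.
\end{proof}

\section{Hyperplane splits}

Let $M$ be the binary matroid of rank $4$ whose ground set $E$ consists of the $15$ nonzero vectors of $\mathbb F_2^4$. Its polytope $Q(M)$ has dimension $14$. Binary matroid polytopes are known to have no hyperplane splits \cite{CR}. We show that $Q(M)$ is not a half of a split either.

\begin{proposition}\label{prop:split}
Suppose that a hyperplane cuts a polymatroid polytope $\Pi\subset\R^E$ into two proper parts $\Pi_\le,\Pi_\ge$ that meet in $\Pi_=$, and that these three are also polymatroid polytopes. Then none of the four is $Q(M)$.
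\end{proposition}
\begin{proof}
Suppose otherwise. Then $\dim\Pi=14$ and $\dim\Pi_==13$. So the hyperplane can be written as $y(F)=c$ with $F\subset E$ and $c\in\Z$, and $\Pi_=$ is a product of polytopes in $\R^F$ and $\R^{E\setminus F}$.

By the exchange property \cite{HH}, a lattice point $y\in\Pi$ that does not maximize $y(F)$ has an \emph{up step} $y+e_a-e_b\in\Pi$, with $a\in F$ and $b\notin F$. Similarly, one that does not minimize $y(F)$ has a \emph{down step} $y-e_{a'}+e_{b'}\in\Pi$, with $a'\in F$ and $b'\notin F$. If $y\in\Pi_=$, the midpoint of any two such steps lies in $\Pi_=$. Since $\Pi_=$ is a product and is defined by integral inequalities on coordinate sums, it follows that
\begin{equation}\label{eq:square}
y+e_a-e_{a'},\quad y-e_b+e_{b'},\quad y+e_a-e_{a'}-e_b+e_{b'}\ \in\ \Pi_= .
\end{equation}

If $\Pi=Q(M)$, then $y$, its two steps and these three points are the six bases of a $U_{2,4}$-minor. This is impossible in a binary matroid.

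So we may assume that $\Pi_\le=Q(M)$, and $\Pi_=$ is a facet of it. This facet is not of the form $y_e=0$, since $\Pi$ lies in the nonnegative orthant. So we may take $F$ to be a flat of rank $c\in\{1,2,3\}$. Let $B$ be a basis with $|B\cap F|=c$, and let $e_B+e_a-e_b$ be an up step. Note that $b\in B\setminus F$.

Suppose that $c\le2$. Choose $a'\in B\cap F$ and $b''\in B\setminus F$ with $b''\ne b$. Let $b'$ be the vector sum $a'+b''$. Exchanging $a'$ for $b'$ is a down step. By \eqref{eq:square}, $(B\setminus\{b\})\cup\{b'\}$ is a basis. But this set contains the dependent triple $a',b'',b'$.

Suppose that $c=3$, so $B=\{a_1,a_2,a_3,b\}$. For each $k$, exchanging $a_k$ for the vector $a_k+b$ is a down step. So $e_B+e_a-e_{a_k}\in Q(M)$ for all three $k$, which forces $a=a_1+a_2+a_3$. Now every lattice point of $\Pi$ with $y(F)=4$ is an up step from a basis, and every basis of this kind has an up step. So these lattice points are exactly the indicator vectors of the seven four-element circuits in $F$. They are the vertices of a face of $\Pi$. Any two of them differ in four coordinates, so no edge of this face is parallel to a root. This is a contradiction.
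\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}(c)]
Let $f$ be $1$ on the (poly)matroids isomorphic to $M$, and $0$ on all others. By Proposition~\ref{prop:split}, $f$ satisfies \eqref{eq:val} for every hyperplane split.

For distinct $i,j\in E$, some hyperplane of $M$ contains $i$ but not $j$, and vice versa. So \eqref{eq:plus} gives proper enlargements $\Pi_\pm$ of $Q(M)$ in the directions $\pm(e_i-e_j)$. These two polytopes and their union belong to matroids with more bases than $M$, so $f$ vanishes on them. Since $f(\Pi_+\cap\Pi_-)=1$, the invariant $f$ violates \eqref{eq:val}. It is therefore neither strongly valuative nor a linear function of $\G$.
\end{proof}

\end{document}
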